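\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Online Bin Packing with Known $T$: An Elementary Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Online bin packing asks us to assign items to unit bins as they arrive. Liu and Li showed that if
the number of items $T$ is known, an adaptive algorithm has regret $O(\sqrt T)$ under both the
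stochastic model and the random permutation model. Their proof relies on the Maurey--Pisier maximal
inequality and on the Karmarkar--Karp bound for the configuration linear program. We give a short,
self-contained proof that needs neither, and that treats the two models together. It consists of one
elementary estimate for matching items to slots, applied twice: to the online phases of the
algorithm, and to the items of each rank within the bins of an optimal packing. For the same
algorithm and every exchangeable input, we obtain expected regret at most
$8\sqrt T+6\lceil\log_2T\rceil+1$, which improves both of the original bounds for every $T$.
\end{abstract}

\section{Introduction}

In online bin packing, $T$ items arrive in sequence, and each must be placed irrevocably in a bin of
capacity one before the next is seen. The \emph{regret} of an algorithm is the number of bins it
uses in excess of the offline optimum. Two average-case models are standard. In the
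\emph{stochastic model}, the sizes are i.i.d.\ from an unknown distribution. In the \emph{random
permutation model}, an adversary chooses the sizes and the arrival order is uniformly random. This
paper gives a simpler proof of the main theorem of \citet{LL}, which bounds the regret in both
models when $T$ is known.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|c}
\toprule
 & Regret & Input & Known $T$\\ \hline
\citet{Shor} & $\Omega(\sqrt{T\log T})$ & i.i.d.\ uniform & no\\
\citet{RT93} & $O(\sqrt T\log^{3/4}T)$ & i.i.d. & no\\
\citet[Thm.~1]{LL} & $10\sqrt T+2K^3+13K^2+43K+13$ & i.i.d. & yes\\
\citet[Thm.~2]{LL} & $12\sqrt T+2K^3+9K^2+31K+1$ & random order & yes\\
Theorem~\ref{thm:main} below & $8\sqrt T+6K+1$ & exchangeable & yes\\
\bottomrule
\end{tabular}
\caption{Regret bounds for average-case online bin packing, with $K=\lceil\log_2T\rceil$.}
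\label{tab}
\end{table}

Table~\ref{tab} lists the relevant bounds. The upper bounds come from using a packing of past items
as a template for future ones. Two things must then be checked: few items fail to fit the template,
and the template for a fraction of the input uses little more than that fraction of the optimal
number of bins.

\textbf{Unknown horizon.} \citet{RT93} analyze template packing for general distributions through
two-dimensional up-right matching. Their Theorem~2.1, in the version given by \citet{ADKS}, says that
with high probability the first $m$ items fit in $m/T$ times the optimal number of bins, plus
$O(\sqrt T\log^{3/4}T)$. By the lower bound of \citet{Shor}, regret $O(\sqrt T)$ is impossible when
$T$ is unknown.

\textbf{Known horizon.} \citet{LL} describe the overflow from a template by a queue, and bound the
queue by the Maurey--Pisier inequality for exchangeable variables. To compare optimal values at
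different horizons, they apply that inequality again to an instance made of quantiles, pass to the
configuration linear program, and return to integral packings by the rounding theorem of
\citet{KK}. They carry out this comparison separately for the two models. We know of no other proof
of their theorem.

\subsection{Our Contribution}

The algorithm and the $O(\sqrt T)$ guarantee are due to Liu and Li, as is the idea of studying the
algorithm through a queue and exchangeability. Our contribution is the proof.

\begin{itemize}
\item \emph{One matching estimate.} If items and slots come in pairs whose roles can be swapped, then
the expected overflow is at most the square root of the expected number of items and slots
(Proposition~\ref{prop:swap}). The proof squares the queue recursion. This replaces every use of the
Maurey--Pisier inequality.
\item \emph{No linear program.} The same estimate packs a random sample directly into some of the
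bins of an optimal packing (Proposition~\ref{prop:sample}). This replaces the quantile benchmark, the
linear program and the rounding theorem.
\item \emph{One argument for both models.} Only exchangeability is used, and no result is imported
beyond the Cauchy--Schwarz inequality. The constants improve as a by-product.
\end{itemize}

\subsection{Other Literature}

Several of our devices have a history. Swapping within pairs is the usual symmetrization of
empirical process theory. Squaring a queue recursion goes back to \citet{Kingman}, and for
independent signs the bound it gives is a case of the martingale inequality of \citet{DS}.
Lemma~\ref{lem:greedy} is a one-dimensional form of the optimality of greedy up-right matching
\citep{KLM}. The closest precedent for Proposition~\ref{prop:sample} is the estimate of \citet{RT93}
and \citet{ADKS} quoted above. As we recall it, that line of work already classifies items by their
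rank within an optimal bin and lets the largest item represent the bin. We have not re-examined those
proofs, and we do not claim this decomposition as new. Our point is that each rank then satisfies the
same swap symmetry as an online phase, so one elementary estimate does all the work and loses no
logarithm.

Other work concerns the competitive ratio. Ratio $1+\varepsilon$ is obtained by \citet{Fischer} for
random order, and by \citet{ADKS} in polynomial time for i.i.d.\ input. A recent preprint
\citep{New}, of which we have seen only an excerpt, obtains asymptotic ratio one for random order
with a different algorithm.

Section~\ref{sec:model} states the algorithm and proves the matching estimate.
Section~\ref{sec:analysis} bounds the size of the templates and completes the proof.
Section~\ref{sec:ext} records some consequences.

\section{Model Setup and Algorithm}\label{sec:model}

The item sizes are $X_1,\dots,X_T\in[0,1]$. We write $\X_t$ for the multiset $\{X_1,\dots,X_t\}$ and
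$\OPT(\X_t)$ for the least number of bins that can hold it. Throughout, $(X_1,\dots,X_T)$ is
\emph{exchangeable}: its distribution is invariant under permutations of the indices. This holds in
both the stochastic model and the random permutation model.

\begin{algorithm}[ht]
\caption{The adaptive overflow algorithm of \citet{LL}}\label{alg}
\begin{algorithmic}[1]
\State Set $K=\lceil\log_2T\rceil$ and $T_k=\lceil T/2^{K-k}\rceil$ for $0\le k\le K$. Give $X_1$ its own bin.
\For{phase $k=1,\dots,K$}
\State Compute an optimal packing of $\X_{T_{k-1}}$, called the \emph{template}.
\State Open an empty copy of each template bin, with a \emph{slot} of size $x$ for each item $x$ in it.
\For{$t=T_{k-1}+1,\dots,T_k$}
\State Put $X_t$ in a smallest vacant slot of this phase whose size is at least $X_t$.
\State If there is no such slot, $X_t$ \emph{overflows} and gets its own bin.
\EndFor
\EndFor
\end{algorithmic}
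\end{algorithm}

Each slot takes at most one item, and ties between equal slots may be broken in any way. Note that
$T_0=1$, $T_K=T$ and $2T_{k-1}-1\le T_k\le 2T_{k-1}$. Let $N^\pi(\X_T)$ be the number of bins opened
by Algorithm~\ref{alg}, including any that stay empty. The regret is
$\mathrm{Reg}(\X_T)=N^\pi(\X_T)-\OPT(\X_T)$.

\subsection{Swappable Pairs}

We call the placement of each item in a smallest vacant slot that fits it the \emph{greedy rule}. For
a multiset $\U$ of item sizes and a multiset $\V$ of slot sizes, define
\[
D(\U,\V)=\max_{z\in\mathbb R}\Big(\#\{u\in\U:u>z\}-\#\{v\in\V:v>z\}\Big).
\]
This quantity is nonnegative, and adding slots cannot increase it.

\begin{lemma}\label{lem:greedy}
For any arrival order, at most $D(\U,\V)$ items overflow under the greedy rule.
\end{lemma}

\begin{proof}
Let $z$ be the size of the largest slot still vacant at the end, with $z=-1$ if there is none. That
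slot was always available, so every item of size at most $z$ was placed, in a slot of size at most
$z$. Hence the slots larger than $z$, which are all filled, hold items larger than $z$, and the
remaining items larger than $z$ are exactly those that overflow.
\end{proof}

\begin{definition}[Swappable pairs]
Let $(U_1,V_1),\dots,(U_r,V_r)$ be random pairs in which each entry is either a size or a blank. They
are \emph{swappable} if, for every $j$, exchanging $U_j$ with $V_j$ preserves the joint distribution
of the whole list.
\end{definition}

\begin{proposition}[Matching estimate]\label{prop:swap}
For swappable pairs, let $\U$ and $\V$ be the multisets of nonblank $U_j$'s and nonblank $V_j$'s. Then
\[
\E[D(\U,\V)]\le\sqrt{2\,\E|\U|}.
\]
\end{proposition}

\begin{proof}
We may generate the pairs by first drawing them and then swapping each according to its own fair
coin. Condition on the first draw, so that only the coins are random. Sort the $n$ nonblank entries
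in increasing order, breaking ties before the coins are tossed. Let $\xi_i=+1$ if the $i$-th entry
ends up in $\U$ and $\xi_i=-1$ if it ends up in $\V$, and put
\[
Q_0=0,\qquad Q_i=\max\{0,\,Q_{i-1}+\xi_i\}.
\]
By induction, $Q_i=\max_{0\le l\le i}(\xi_{l+1}+\dots+\xi_i)$. The entries larger than any given $z$
form a final segment of the sorted list, so $D(\U,\V)\le Q_n$.

Fix $i$, and fix all coins except the one that decides $\xi_i$. Turning that coin so that $\xi_i$
goes from $-1$ to $+1$ changes at most one other sign, that of the partner entry, and changes it from
$+1$ to $-1$. This cannot increase $Q_{i-1}$, which is a nondecreasing function of
$\xi_1,\dots,\xi_{i-1}$. Hence $\E[Q_{i-1}\xi_i]\le0$, and
\[
\E[Q_i^2]\le\E[(Q_{i-1}+\xi_i)^2]\le\E[Q_{i-1}^2]+1.
\]
Thus $\E[Q_n^2]\le n=|\U|+|\V|$. Removing the conditioning gives
$\E[D(\U,\V)^2]\le\E|\U|+\E|\V|=2\,\E|\U|$, and Cauchy--Schwarz finishes the proof.
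\end{proof}

\subsection{Analysis of One Phase}

The first application pairs each new item with an old one.

\begin{corollary}\label{cor:phase}
With $m=T_{k-1}$, phase $k$ opens at most $\E[\OPT(\X_m)]+\sqrt{2m}$ bins in expectation.
\end{corollary}

\begin{proof}
The phase has $r=T_k-m\le m$ items. By exchangeability, the pairs $(U_j,V_j)=(X_{m+j},X_j)$,
$1\le j\le r$, are swappable. The $U_j$'s are the items of the phase and the $V_j$'s are among its
slots. By Lemma~\ref{lem:greedy} and Proposition~\ref{prop:swap}, at most $\sqrt{2r}$ items overflow
in expectation. The template accounts for the other $\OPT(\X_m)$ bins.
\end{proof}

\section{Analysis for the Stochastic and Random Permutation Models}\label{sec:analysis}

It remains to bound the size of the templates. This is the second application of
Proposition~\ref{prop:swap}, and it pairs each item with the largest item in its optimal bin.

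\subsection{The Offline Benchmark of a Sample}

\begin{proposition}[Packing a sample]\label{prop:sample}
For $1\le m\le T$,
\[
\E[\OPT(\X_m)]\le\frac mT\,\E[\OPT(\X_T)]+\sqrt{3m}+1.
\]
\end{proposition}

\begin{proof}
By exchangeability, we may fix the $T$ items and take $\X_m$ to be a uniformly random $m$-element
subset $S$ of them. Put $p=m/T$. Fix an optimal packing of all $T$ items, and list the items of each
bin from largest to smallest. The $i$-th item of a bin has \emph{rank} $i$, and its size is at most
$1/i$. The item of rank one is the \emph{leader} of the bin. Let $n_i$ be the number of items of rank
$i$, so that $\sum_in_i=T$.

We pack $S$ as follows. Keep the bins whose leaders lie in $S$; their expected number is
$p\,\OPT(\X_T)$. Leave those leaders in place, and regard the other positions in the kept bins as
vacant slots. For each $i\ge2$ separately, use the greedy rule to put the rank-$i$ items of $S$ into
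the rank-$i$ slots.

To bound the overflow at rank $i$, form one pair for each of the $n_i$ items $x$ of that rank:
\[
U_x=\begin{cases}\text{size of }x&\text{if }x\in S,\\ \text{blank}&\text{otherwise,}\end{cases}
\qquad
V_x=\begin{cases}\text{size of }x&\text{if the leader of $x$'s bin is in }S,\\
\text{blank}&\text{otherwise.}\end{cases}
\]
The nonblank entries are exactly the items and the slots to be matched. Transposing $x$ with its
leader preserves the distribution of $S$ and exchanges $U_x$ with $V_x$. It affects no other pair,
because items of the same rank lie in different bins. So the pairs are swappable. By
Lemma~\ref{lem:greedy} and Proposition~\ref{prop:swap}, at most $\sqrt{2pn_i}$ items of rank $i$
overflow in expectation. By Cauchy--Schwarz, the total size $W$ of all overflowing items satisfies
\[
\E[W]\le\sum_{i\ge2}\frac{\sqrt{2pn_i}}{i}
\le\sqrt{2pT}\,\Big(\sum_{i\ge2}\frac1{i^2}\Big)^{1/2}\le\sqrt{\frac{4m}{3}},
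\]
since $\sum_{i\ge2}i^{-2}=\pi^2/6-1<2/3$.

The overflowing items have size at most $1/2$. Pack them in decreasing order into new bins, closing a
bin when the next item does not fit. A bin closed by an item of size $y$ holds at least two items of
size at least $y$, so its load is at least $\max\{2y,1-y\}\ge2/3$. We therefore need at most
$\frac32W+1$ new bins, and $\frac32\E[W]\le\sqrt{3m}$.
\end{proof}

\subsection{Regret Analysis}

\begin{theorem}[Upper bound for both models]\label{thm:main}
For every $T\ge1$ and every exchangeable sequence of sizes in $[0,1]$, Algorithm~\ref{alg} satisfies
\[
\E[N^\pi(\X_T)]\le\E[\OPT(\X_T)]+8\sqrt T+6\lceil\log_2T\rceil+1.
\]
In particular, this holds for i.i.d.\ sizes from any distribution on $[0,1]$, and for a uniformly
random ordering of any fixed sizes.
\end{theorem}

\begin{proof}
Put $\rho=\E[\OPT(\X_T)]/T\le1$ and $c=\sqrt2+\sqrt3<3.15$. By Corollary~\ref{cor:phase} and
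Proposition~\ref{prop:sample}, the expected number of bins opened in phase $k$ is at most
\begin{equation}\label{eq:phase}
\rho m+c\sqrt m+1,\qquad m=T_{k-1}.
\end{equation}
With $j=K-k+1$ we have $m\le2^{-j}T+1$, so \eqref{eq:phase} is at most
$2^{-j}\rho T+c\,2^{-j/2}\sqrt T+6$. Sum over $j=1,\dots,K$ and add the bin of $X_1$ to get
\[
\E[N^\pi(\X_T)]\le\rho T+c\,(1+\sqrt2)\sqrt T+6K+1.
\]
Finally, $c\,(1+\sqrt2)<8$.
\end{proof}

This bound is termwise at most each of the two bounds of Liu and Li in Table~\ref{tab}, so their
Theorems~1 and~2 follow.

\section{Approximate Algorithms and Discussion}\label{sec:ext}

The proof of the main theorem is complete. We close by deriving three companion statements of
\citet{LL} from the same estimates.

\textbf{Approximate offline oracle.} The overflow of a phase depends on the slot sizes and not on how
the slots are grouped into bins. Suppose the templates come from an oracle that uses at most $g(m)$
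bins more than the optimum on $m$ items. Then the bound of Theorem~\ref{thm:main} increases by at most
$\sum_{k=1}^Kg(T_{k-1})$. For the algorithm of \citet{KK}, Liu and Li use
$g(m)=4\log_2^2m+17\log_2m+11$. As $T_{k-1}\le2^{k-1}$, this $g$ gives expected regret at most
\[
8\sqrt T+\tfrac43K^3+\tfrac{17}2K^2+17K+1,
\]
which implies their Theorems~3 and~4.

\textbf{The asymptotic benchmark.} For i.i.d.\ sizes with distribution $F$, the sequence
$\E[\OPT(\X_T)]$ is subadditive. By Fekete's lemma, $\E[\OPT(\X_T)]/T$ converges to its infimum
$\mathrm{AS}(F)$. Letting $T\to\infty$ in Proposition~\ref{prop:sample} gives, for every $F$ and
$m\ge1$,
\[
0\le\E[\OPT(\X_m)]-m\cdot\mathrm{AS}(F)\le\sqrt{3m}+1.
\]

\textbf{A bound with no lower-order term.} Liu and Li summarize their results as regret $C\sqrt T$,
with $C\le11$ in the stochastic model and $C\le13$ in the random permutation model. Summing
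\eqref{eq:phase} differently gives this form for every horizon.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, $\E[\mathrm{Reg}(\X_T)]\le11\sqrt T$.
\end{corollary}

\begin{proof}
Let $N_k$ count the bins opened by time $T_k$. We show by induction that
$\E[N_k]\le\rho T_k+11\sqrt{T_k}$; the case $k=K$ is the claim. Phase $l$ opens at most $T_l$ bins.
Also $T_l\ge\frac32T_{l-1}$, because $T_0=1$, $T_1=2$ and $T_l\ge2T_{l-1}-1$. Hence $N_k\le3T_k$,
which suffices when $T_k\le13$. Otherwise $m=T_{k-1}\ge7$ and $T_k\ge2m-1\ge13m/7$. Then
\eqref{eq:phase} is at most
\[
\rho(T_k-m)+c\sqrt m+2\le\rho(T_k-m)+3.95\sqrt m\le\rho(T_k-m)+11\big(\sqrt{T_k}-\sqrt m\big),
\]
which completes the induction.
\end{proof}

\end{document}
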